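\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\pp{{\cal P}}
\def\T{{\cal T}}
\def\F{{\bf F}}
\def\PP{{\bf P}}
\def\SG{{\mathfrak S}}
\def\Sylv{{\rm Sylv}}
\def\Sh{{\rm Sh}}
\def\std{{\rm std\,}}

\begin{document}

\title{A short proof of the presentation\\ of the monoid of binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hivert, Novelli and Thibon showed that two words have the same binary search
tree if and only if they are sylvester congruent. We obtain both implications
from a single induction, by observing that the congruence obeys the recursion
which defines the trees. The product rule of the Loday--Ronco algebra follows
in a few lines.
\end{abstract}

\begin{center}
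{\bf Une preuve courte de la pr\'esentation\\
du mono\"\i de des arbres binaires de recherche}
\end{center}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Hivert, Novelli et Thibon ont montr\'e que deux mots ont le m\^eme arbre
binaire de recherche si et seulement s'ils sont dans la m\^eme classe
sylvestre. Nous obtenons les deux implications par une seule r\'ecurrence, en
observant que la congruence ob\'eit \`a la r\'ecursion qui d\'efinit les
arbres. La r\`egle de multiplication de l'alg\`ebre de Loday--Ronco en
d\'ecoule en quelques lignes.
\end{abstract}

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

Young tableaux form a monoid, the plactic monoid \cite{LS}, because the fibres
of Schensted's insertion are the classes of the congruence generated by
Knuth's relations \cite{Kn70}. In 2002, Hivert, Novelli and Thibon \cite{HNT02}
found the corresponding fact for binary search trees, with the sylvester
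relations in place of Knuth's. This is the main theorem of their note
(Theorem~\ref{main} below), and their construction of the Loday--Ronco algebra
\cite{LR} rests on it.

The note gives no proof, and later arguments treat the two implications
separately. In the long version \cite{HNT05}, the invariance of the tree under
the relations is left to the reader, who has to follow two letters down the
tree. For the converse, each word is brought to a canonical reading of its
tree by an induction on the word, inside which a second induction moves the
first letter to its place. Eliahou and Lecouvey \cite[\S3]{EL} work with
triangulations. They prove invariance for permutations, construct normal
forms, count them by the Catalan recurrence, and reach arbitrary words by
standardization. The classes can also be described through linear extensions
of trees \cite{HNT05,PP}, or through a complete rewriting system \cite{CGM}.

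The proof given here is one chain of equivalences. It uses no canonical words,
no counting, no linear extensions and no reduction to permutations. In
particular, the effect of a relation on a tree is never examined. All the work
is in Lemma~\ref{split}, a statement about words whose proof has two cases.

Each half of this lemma has a precedent. The identity (\ref{sort}) is the
partition step of Hoare's quicksort \cite{Ho}, and it appears for permutations,
with the two blocks in the other order, as the separation property of
\cite[\S3.4]{EL}. The other half refines the compatibility of the congruence
with restriction to intervals \cite{HNT02,HNT05}, in that the last letter is
erased as well. Our contribution is to put the two halves together as an
equivalence, which turns out to contain the whole theorem.

\medskip

Let us fix the notation. Let $A$ be a totally ordered alphabet. For $u\in A^*$
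and $y\in A$, we write $u_{\le y}$ for the subword of $u$ formed by its letters
$\le y$, and $u_{>y}$ for the subword formed by the others. The labelled binary
tree with root $y$, left subtree $L$ and right subtree $R$ is written
$(L,y,R)$. The {\it binary search tree} $\pp(w)$ of a word $w$ is empty if $w$
is empty, and is otherwise given by
\begin{equation}\label{rec}
\pp(uy)=\bigl(\pp(u_{\le y}),\,y,\,\pp(u_{>y})\bigr).
\end{equation}
For instance,
$$
\pp(cabdacb)=\bigl(\pp(aba),\,b,\,\pp(cdc)\bigr)=
\begin{tikzpicture}[baseline=(current bounding box.center),level distance=8mm,
  level 1/.style={sibling distance=16mm},level 2/.style={sibling distance=8mm}]
\node{$b$}
  child{node{$a$} child{node{$a$}} child{node{$b$}}}
  child{node{$c$} child{node{$c$}} child{node{$d$}}};
\end{tikzpicture}
$$

Formula (\ref{rec}) restates the usual insertion from right to left
\cite{Kn73,HNT02}: the letter $y$ becomes the root, the letters of $u_{\le y}$
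are sent to its left and those of $u_{>y}$ to its right. It also restates the
other description in \cite{HNT02}, which takes the decreasing tree of
$(\std w)^{-1}$ and replaces each position by the letter of $w$ found there.
Indeed, $(\std w)^{-1}$ lists the positions of $w$ by increasing letter, ties
being listed from left to right, and its decreasing tree is obtained by cutting
the list recursively at its largest entry. For $w=uy$, this entry is the
position of the final $y$. It is preceded by the positions of $u_{\le y}$ and
followed by those of $u_{>y}$, each listed by the same rule.

The {\it sylvester congruence} $\equiv$ is the congruence on $A^*$ generated by
$$
zxuy\equiv xzuy\,,\qquad x\le y<z\in A\,,\quad u\in A^*.
$$
Thus two words are congruent when they are joined by a chain of
{\it exchanges}, where an exchange swaps two adjacent letters $x<z$, standing
in either order, provided that some letter $t$ further to the right satisfies
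$x\le t<z$. An exchange never moves the last letter of a word.

\begin{theorem}[\cite{HNT02}]\label{main}
For all $w,w'\in A^*$, one has $w\equiv w'$ if and only if $\pp(w)=\pp(w')$.
\end{theorem}

The reason is that the congruence satisfies the recursion (\ref{rec}).

\begin{lemma}\label{split}
For $u,v\in A^*$ and $y\in A$,
$$
uy\equiv vy\quad\Longleftrightarrow\quad
u_{\le y}\equiv v_{\le y}\ \text{ and }\ u_{>y}\equiv v_{>y}\,.
$$
\end{lemma}

\begin{proof}
$(\Rightarrow)$ It suffices to consider one exchange in $uy$, of letters $x<z$,
allowed by a letter $t$. If $x\le y<z$, neither $u_{\le y}$ nor $u_{>y}$
changes. Otherwise $t\ne y$, so $t$ is a letter of $u$. Since $x\le t<z$, the
three letters then lie in the same one of the two subwords. That subword
undergoes an exchange, and the other does not change.

$(\Leftarrow)$ The final $y$ allows any letter $\le y$ of $u$ to move to the
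left past an adjacent letter $>y$. Hence
\begin{equation}\label{sort}
uy\equiv u_{\le y}\,u_{>y}\,y\,.
\end{equation}
The same holds for $v$, so
$uy\equiv u_{\le y}u_{>y}y\equiv v_{\le y}v_{>y}y\equiv vy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the two conditions forces the words to be both empty or to end with the
same letter. So let $w=uy$ and $w'=vy$. By the lemma, by induction on the total
length, and by (\ref{rec}),
\begin{align*}
uy\equiv vy
&\iff u_{\le y}\equiv v_{\le y}\ \text{ and }\ u_{>y}\equiv v_{>y}\\
&\iff \pp(u_{\le y})=\pp(v_{\le y})\ \text{ and }\ \pp(u_{>y})=\pp(v_{>y})\\
&\iff \pp(uy)=\pp(vy)\,.\qedhere
\end{align*}
\end{proof}

This completes the proof. We now recover two further statements of
\cite{HNT02}, beginning with the canonical words, which come here as a
consequence. A nonempty binary search tree is a tree $T=(L,y,R)$ in which $L$
and $R$ are binary search trees, with labels $\le y$ and $>y$ respectively. Its
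{\it tree-word} is the postfix reading $w_T=w_L\,w_R\,y$. The empty tree has
the empty tree-word.

\begin{proposition}[\cite{HNT02}]\label{canon}
For every binary search tree $T$, one has $\pp(w_T)=T$. The word $w_T$ is the
lexicographically least word of its class, and every word of the class is
obtained from it by exchanges $xz\to zx$ with $x<z$.
\end{proposition}

\begin{proof}
The equality follows from (\ref{rec}) by induction. By Theorem~\ref{main}, the
class of $w_T$ is then the set of words $w$ with $\pp(w)=T$. Let $T=(L,y,R)$,
and let $w=uy$ be such a word. The passage (\ref{sort}) from $uy$ to
$u_{\le y}u_{>y}y$ uses only exchanges $zx\to xz$ with $x<z$. By induction,
exchanges of the same kind take $u_{\le y}$ to $w_L$ and $u_{>y}$ to $w_R$,
hence $w$ to $w_T$. Each of them lowers the word lexicographically, and
reversing them leads from $w_T$ to $w$.
\end{proof}

We turn to the Loday--Ronco algebra. Take $A=\{1<2<\cdots\}$, and identify an
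unlabelled binary tree with $n$ nodes with the unique binary search tree of
that shape labelled by $1,\dots,n$. A suffix $[k]$ means that all letters or
labels are increased by $k$. The free quasi-symmetric functions
$\F_\sigma=\sum_{\std w=\sigma^{-1}}w$ multiply by the shifted shuffle
\cite{DHT}: for $\alpha\in\SG_k$ and $\beta\in\SG_l$, the product
$\F_\alpha\F_\beta$ is the sum of the $\F_\sigma$ over the $\sigma\in\SG_{k+l}$
such that $\sigma_{\le k}=\alpha$ and $\sigma_{>k}=\beta[k]$. Put
$\PP_T=\sum_{\pp(\sigma)=T}\F_\sigma$.

\begin{theorem}[\cite{HNT02}]\label{prod}
Let $T'$ and $T''$ be binary trees, let $k$ be the number of nodes of $T'$, and
let $\Sh(T',T'')$ be the set of trees $T$ such that $w_T$ is a shuffle of
$w_{T'}$ and $w_{T''}[k]$. Then
$$
\PP_{T'}\PP_{T''}=\sum_{T\in\Sh(T',T'')}\PP_T\,.
$$
\end{theorem}

\begin{proof}
We may assume $k\ge1$. The left-hand side is the sum of the $\F_\sigma$ such
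that
\begin{equation}\label{cond}
\pp(\sigma_{\le k})=T'\quad\text{and}\quad\pp(\sigma_{>k})=T''[k]\,.
\end{equation}
Append the letter $k$ to the word $\sigma$. By (\ref{rec}), condition
(\ref{cond}) says that $\pp(\sigma k)=(T',k,T''[k])$. By Theorem~\ref{main}, it
depends only on the class of $\sigma$. The product is therefore the sum of the
$\PP_T$ such that $\sigma=w_T$ satisfies (\ref{cond}).

Now $(w_T)_{\le k}$ and $(w_T)_{>k}$ are tree-words, by induction on the search
tree $T=(L,y,R)$. Indeed, they are $w_L(w_R)_{\le k}\,y$ and $(w_R)_{>k}$ if
$y\le k$, and they are $(w_L)_{\le k}$ and $(w_L)_{>k}\,w_R\,y$ if $y>k$. By
Proposition~\ref{canon}, the word $w_T$ thus satisfies (\ref{cond}) exactly
when these two subwords are $w_{T'}$ and $w_{T''}[k]$, that is, when
$T\in\Sh(T',T'')$.
\end{proof}

Let us close with the meaning of Lemma~\ref{split} in the monoid
$\Sylv(A)=A^*/\!\equiv$. Write $A_{\le y}$ and $A_{>y}$ for the two parts of
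the alphabet cut at $y$. The lemma says that $(p,q)\mapsto pqy$ is a bijection
from $\Sylv(A_{\le y})\times\Sylv(A_{>y})$ onto the left ideal $\Sylv(A)\,y$.
These ideals partition the elements other than $1$, so that, as sets,
$$
\Sylv(A)\ \simeq\ \{1\}\ \sqcup\ \bigsqcup_{y\in A}
\Sylv(A_{\le y})\times\{y\}\times\Sylv(A_{>y})\,.
$$
This is the recursive definition of binary search trees, read off from the
relations alone. The argument does not carry over to tableaux, since the Knuth
relation $bca\equiv bac$ ($a<b\le c$) moves the last letter.

\end{document}
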